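# A free boundary meeting a hyperplane of diffusion: regularity of the contact in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper describes how a one phase free boundary meets a hyperplane along which there is an additional diffusion. In two dimensions, Caffarelli and Roquejoffre found that the contact is parabolic, and noticed a resemblance with the obstacle problem. We treat all energy minimisers in every dimension, with no monotonicity or flatness assumption. Near the hyperplane the free boundary is a $C^{1,1}$ graph that lands tangentially, and the trace of the solution solves an obstacle problem with Lipschitz right-hand side. At regular points of this problem, the contact set, the free boundary and the solution are $C^\infty$.

The main step is to show that no other part of the positivity set can touch the hyperplane. This question is critical for the scaling, and it is decided by a rigidity property of functions homogeneous of degree $3/2$.

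## 1. Introduction

### 1.1. Model and question

Let $n\ge1$ and write $X=(x,y)\in\mathbb R^n\times\mathbb R$. We call $\{y>0\}$ the *field* and $\{y=0\}$ the *road*, and we set
$$B_r^+=B_r\cap\{y>0\},\qquad B_r'=B_r\cap\{y=0\},\qquad \partial^+B_r=\partial B_r\cap\{y>0\}.$$
Given $D>0$, consider the energy
$$J(u)=\int_{B_1^+}\big(|\nabla u|^2+\mathbf 1_{\{u>0\}}\big)\,dX+D\int_{B_1'}|\nabla w|^2\,dx,\qquad w=u(\cdot,0).$$
It is defined for those $u\in H^1(B_1^+)$ whose trace $w$ is in $H^1(B_1')$. Such a function $u\geq0$ is a *minimiser* if $J(u)\le J(v)$ whenever $v=u$ outside some ball $B_r$ with $r<1$. The corresponding free boundary problem is
$$
\begin{cases}
\Delta u=0&\text{in } B_1^+\cap\{u>0\},\\
|\nabla u|=1&\text{on }\Gamma:=B_1^+\cap\partial\{u>0\},\\
-D\Delta_xu-u_y=0&\text{on }B_1'.
\end{cases}\tag{1.1}
$$
There is a second free boundary, the *contact set* $\Gamma':=B_1'\cap\partial\{w>0\}$, where the boundary is taken in $\mathbb R^n$. We want to know how $\Gamma$ approaches the road, and how regular $\Gamma'$ is.

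### 1.2. Motivation

Berestycki, Roquejoffre and Rossi [4] introduced road-field systems to account for biological invasions that are accelerated by transport lines. In the simulations of Coulon [14], the most advanced point of the invasion front lies in the field, at some distance from the road.

To explain this, Caffarelli and Roquejoffre [7] passed to free boundary models, in which $\{u=0\}$ is the invaded region; see also [8]. Their single species model is (1.1) with $n=1$ and with the drift terms of a travelling wave. They proved that $\Gamma$ reaches the road like the parabola $y=x^2/2D$. They interpreted this as an obstacle problem on the road coupled to a one phase problem in the field, and left that coupling for later study. Their argument uses the dimension and the monotonicity of the wave.

Caffarelli, Roquejoffre and Tomasetti [10] carried the analogy with the obstacle problem to higher dimensions, and theirs is the work closest to ours. The analogy belongs to [7, 10]. We claim no priority for it, nor for Lipschitz and quadratic bounds of the kind proved in Section 2. What is new, to our knowledge, is the unconditional description of $u$ near every zero on the road, together with the higher regularity.

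Other conditions on the fixed boundary lead to different behaviours. For a Dirichlet condition, Chang-Lara and Savin [13] proved that the free boundary detaches in a $C^{1,1/2}$ fashion, by linearising to the Signorini problem. For capillary conditions, which prescribe an angle of contact, see Ferreri, Tortone and Velichkov [17].

### 1.3. Results

Let $u$ be a minimiser with $J(u)+\|u\|_{L^2(B_1^+)}^2\le E$. A constant is *universal* if it depends only on $n$, $D$ and $E$.

**Theorem 1.1.** *There are universal constants $\eta,C>0$ with the following property. Let $x_0\in B'_{1/2}$ satisfy $w(x_0)\le\eta^2$, and set $Q=B'_\eta(x_0)\times[0,\eta)$. Then there is a function $h\ge0$ on $B_\eta'(x_0)$ such that*
$$\{u>0\}\cap Q=\{(x,y)\in Q:\ y<h(x)\},\qquad |h-w|\le Cw^2 .$$
*The function $h$ is analytic in $\{h>0\}=\{w>0\}$, and*
$$\|h\|_{C^{1,1}(B'_\eta(x_0))}+\|w\|_{C^{1,1}(B'_\eta(x_0))}+\sup_{Q\cap\{u>0\}}|\nabla^2u|\le C .$$
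*Moreover, in $B_\eta'(x_0)$,*
$$D\Delta w=f\,\mathbf 1_{\{w>0\}},\qquad\text{with }\ |\nabla f|\le C\ \text{ and }\ |f-1|\le Cw. \tag{1.2}$$

Minimising free boundaries can be singular when $n+1\ge7$, as shown by De Silva and Jerison [16]. Near the road this does not happen, and the phenomenon observed in [14] persists in every dimension.

**Corollary 1.2.** *There is a universal $\eta_1>0$ such that the following holds in the layer $B'_{1/2}\times[0,\eta_1)$. The free boundary $\Gamma$ is analytic, its curvatures are universally bounded, and its normal is within $C\sqrt y$ of the vertical. For no unit vector $e\in\mathbb R^n$ does $x\cdot e$, restricted to $\{u=0\}$, have a local maximum in the layer. In other words, a leading edge of the invaded region is at distance at least $\eta_1$ from the road.*

We now come to the contact set.

**Theorem 1.3.** *Each point $x_0\in\Gamma'$ is of exactly one of the following two types.*

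*(i) Regular. Near $x_0$, the set $\Gamma'$ is a $C^\infty$ hypersurface of the road, with $\{w>0\}$ on one side. On that side, $w$ and $h$ are $C^\infty$ up to $\Gamma'$, and*
$$h(x)=\frac{d(x)^2}{2D}+O\big(d(x)^3\big),\qquad d(x)=\operatorname{dist}(x,\Gamma').$$
*Every derivative of $u$ is bounded in $\{u>0\}$ near $(x_0,0)$.*

*(ii) Singular. There is a symmetric matrix $A\ge0$ of trace $1$ such that*
$$h(x_0+x)=\frac{Ax\cdot x}{2D}+o(|x|^2).$$
*The singular points with $\dim\ker A=j$ are covered by countably many $C^1$ manifolds of dimension $j$.*

**Remark 1.** The equations (1.1) alone do not imply Theorem 1.1. Take the radial solution of the one phase problem that is positive inside the ball of radius $2$ centred at $(0,2)$, with its pole at the centre, and restrict it to $B_1^+$. Its trace vanishes, and the last equation of (1.1) holds everywhere except at the origin. Yet its positivity set lies above its free boundary.

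**Remark 2.** The $C^{1,1}$ regularity is optimal, since $\Delta w$ and $\Delta h$ jump at regular points. Our results concern the stationary problem with a flat road. We do not treat drift terms or curved roads.

### 1.4. Discussion, organisation of the paper

The expected picture is a thin film, $u\approx(w(x)-y)^+$. In that case $u_y\approx-1$ on the road, so $D\Delta w\approx1$. There are two difficulties.

The first is that a second sheet of $\Gamma$ might come down from the field and touch the road, as in Remark 1. Suppose that at scale $r$ this sheet is at height $g$. Pressing it onto the road costs an energy of order $g^2r^{n-1}$ and saves one of order $r^{n+2}$. So minimality suggests that $g\gtrsim r^{3/2}$. But $r^{3/2}$ is exactly the rate at which a free boundary leaves a Dirichlet wall [13], and scaling decides nothing.

We therefore identify the limiting problem at this order. It couples an obstacle problem to a thin one phase problem in the sense of [9]. In its homogeneous solutions the sheet is forced to stick to the road along a whole half-space. There the rescaled trace satisfies $D\Delta w\le-1$, which is incompatible with $w\ge0$.

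The second difficulty is that the film is a cusp. At distance $d$ from $\Gamma'$ its thickness is of order $d^2$, so Schauder estimates lose a factor $d^{-2}$ per derivative. We recover this loss by an iteration that treats the derivatives of all orders at once.

Section 2 contains the basic bounds. The second sheet is excluded in Section 3. Theorem 1.1 and Corollary 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

The function $u(DX)/D$ is a minimiser with $D=1$ in a ball of radius $1/D$. The radius plays no role in the arguments, so **from now on $D=1$**.

## 2. Basic bounds

### 2.1. Known results

We call $U\ge0$ a *one phase minimiser* in an open set if it minimises $\int(|\nabla U|^2+\mathbf 1_{\{U>0\}})$ there, for its own boundary values. This applies to $u$ in the field, and to its Lipschitz rescalings. Such a function is continuous, subharmonic, and harmonic where it is positive. If it is defined in a ball $B_r(X)$, the following facts hold [1, 23].

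- **(A1)** $|\nabla U|\le C(1+r^{-1}\sup U)$ in $B_{r/2}(X)$.
- **(A2)** If $U(X)>0$, then $\sup_{B_r(X)}U\ge cr$.
- **(A3)** A locally uniformly convergent sequence of one phase minimisers converges in $H^1_{loc}$, and the indicators of the positivity sets converge in $L^1_{loc}$ to that of the limit.
- **(A4)** If $X\in\partial\{U>0\}$, $\varphi$ is smooth, $\varphi(X)=0$ and $U\le\varphi^+$ near $X$, then $|\nabla\varphi(X)|\ge1$.

The flatness theorem [1, 15], followed by the hodograph transform [20] and the Schauder estimates, gives:

- **(A5)** Let $(-y-\varepsilon)^+\le U\le(-y+\varepsilon)^+$ in $B_1$, with $\varepsilon\le\varepsilon_0(n)$. Then, in $B_{3/4}$, the set $\{U>0\}$ is the region below an analytic graph, on which $|\nabla U|=1$. For every $k$, the $C^k$ norm of $U+y$ in that region is at most $C_k\varepsilon$.

A *Signorini solution* in $B_1^+$ is the minimiser $S$ of the Dirichlet integral among the functions with given values on $\partial^+B_1$ and nonnegative trace on $B_1'$. It is unique and obeys the comparison principle. We use the following facts [2, 3], [21, Chapter 9].

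- **(S1)** $\|S\|_{C^{1,1/2}(B_{1/2}^+)}\le C\|S\|_{L^2(B_1^+)}$. On $B_1'$ we have $S\ge0$, $S_y\le0$ and $SS_y=0$.
- **(S2)** If $S\not\equiv0$, the frequency
$$N(r)=\frac{r\int_{B_r^+}|\nabla S|^2}{\int_{\partial^+B_r}S^2}=\frac r2\,\frac{d}{dr}\log\Big(r^{-n}\int_{\partial^+B_r}S^2\Big)$$
is nondecreasing. If it is constant, then $S$ is homogeneous of degree $N$.
- **(S3)** A nonzero solution that is homogeneous of degree $3/2$ has the form $c\operatorname{Re}(x\cdot e+iy)^{3/2}$, with $c>0$ and $|e|=1$.

If $S(0)=S_y(0)=0$, then $\nabla S(0)=0$, and $|S|\le C|X|^{3/2}$ by (S1). Hence, for $S\not\equiv0$,
$$S(0)=S_y(0)=0\quad\Longrightarrow\quad N\ge3/2. \tag{2.1}$$

### 2.2. The gradient bound

We begin with a standard comparison lemma.

**Lemma 2.1.** *Let $U$ be a one phase minimiser in a bounded Lipschitz domain $Z$. Let $\Psi$ be Lipschitz and subharmonic in $Z$, with $|\nabla\Psi|>1$ a.e. If $\Psi\le U$ on $\partial Z$, then $\Psi\le U$ in $Z$.*

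*Proof.* Set $z=(\Psi-U)^+$, and compare $U$ with $U+z$. Since $\int\nabla\Psi\cdot\nabla z\le0$, we obtain $\int|\nabla z|^2\le|\{U=0<\Psi\}|$. On this last set $|\nabla z|=|\nabla\Psi|>1$ a.e. So the set is negligible, and $z=0$. $\square$

**Proposition 2.2.** *For each $R<1$ there is $C=C(n,E,R)$ such that*
$$u+|\nabla u|\le C\ \text{ in }B_R^+,\qquad |\Delta w|\le C\ \text{ and }\ |\nabla w|\le C\sqrt w\ \text{ in }B_R'.$$

*Proof.* In Steps 1 and 2, the balls are centred at an arbitrary point of $B_R'$, and their radii are at most a small $r_0=r_0(n,R)$.

**Step 1: $w\in C^{1,1/2}$.** Let $a(r)$ be the quadratic mean of $|\nabla u|$ on $B_r^+$, and $b(r)$ that of $|\nabla w|$ on $B_r'$. Let $\bar w$ be the harmonic replacement of $w$ in $B_r'$, and set $\varphi=\bar w-w$.

By the Poincaré inequality, $\varphi(x)(1-y/r)^+$ has Dirichlet integral at most $Cr\int|\nabla\varphi|^2$. Adding this function to $u$ and using minimality, we get
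$$\int|\nabla\varphi|^2\le Cr\int|\nabla\varphi|^2+C\Big(r\int|\nabla\varphi|^2\Big)^{1/2}r^{\frac{n+1}2}a(2r)+Cr^{n+1}.$$
Therefore
$$r^{-n}\int_{B_r'}|\nabla(w-\bar w)|^2\le C\big(r^2a(2r)^2+r\big). \tag{2.2}$$
As $|\nabla\bar w|^2$ is subharmonic, it follows that
$$b(r/2)\le b(r)+C\big(ra(2r)+\sqrt r\big).$$

Next, let $\mathcal H$ denote harmonic replacement in $B_r^+$, and regard $w$ as a function on $B_r^+$ independent of $y$. Write
$$u=(u-\mathcal Hu)+\mathcal Hw+\mathcal H(u-w).$$
The first term has Dirichlet integral at most $Cr^{n+1}$, by minimality. The second has Dirichlet integral at most $Cr^{n+1}b(r)^2$. The third extends harmonically by odd reflection, so the quadratic mean of its gradient increases with the radius. Thus
$$a(r/2)\le a(r)+C(1+b(r)).$$

Set $\beta_k=1+\max_{j\le k}b(2^{-j}r_0)$. The two inequalities give
$$a(2^{-k}r_0)\le C(k+1)\beta_k,\qquad \beta_{k+1}\le\big(1+C(k+1)2^{-k/2}\big)\beta_k .$$
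So $\beta_k$ is bounded and $a(r)\le C|\log r|$. The right-hand side of (2.2) is then at most $Cr$, and Campanato's iteration yields a local $C^{1,1/2}$ bound for $w$.

**Step 2: $u$ is Lipschitz.** In $B_{r_0}^+$ we have $u\le\mathcal Hu$. By Step 1, $\mathcal Hu$ has a Lipschitz bound in $B_{r_0/2}^+$.

Let $\chi\in C_c^\infty(B'_{r_0};[0,1])$ equal $1$ on $B'_{r_0/2}$. Let $H$ be harmonic in $B_{r_0}^+$, equal to $\chi w$ on the road and to $0$ on $\partial^+B_{r_0}$. It is Lipschitz, and Lemma 2.1 applies to $H-(\|\nabla H\|_\infty+2)y$. Together, the two bounds give
$$|u(x,y)-w(x)|\le Cy\quad\text{in }B^+_{r_0/2}.$$
So, for $X=(x,y)$ near the road, the oscillation of $u$ in $B_{y/2}(X)$ is at most $Cy$. Either $u$ is harmonic in this ball, or it vanishes somewhere in it and $u\le Cy$ there. In both cases $|\nabla u(X)|\le C$, by (A1) in the second. Away from the road, (A1) and subharmonicity suffice.

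**Step 3.** For $\varphi\in C_c^\infty(B_R')$ and small $t>0$, add $\operatorname{sgn}(\varphi)\,(t|\varphi|-y)^+$ to $u$. The trace becomes $w+t\varphi$. By Step 2, the energy in the field changes by at most $Ct\int|\varphi|$. Hence $|\int\nabla w\cdot\nabla\varphi|\le C\int|\varphi|$, that is, $|\Delta w|\le C$.

Since $w\ge0$, the Harnack inequality gives $\sup_{B_r'(x)}w\le C(w(x)+r^2)$. The gradient estimate with $r=c\sqrt{w(x)}$ gives the last bound. $\square$

**Lemma 2.3.** *If $u>0$ in a half-ball $B_r^+(x_0)\subset B_1^+$, then $u$ is smooth up to $B_r'(x_0)$, and there $\Delta w=-u_y$ and $w>0$.*

*Proof.* A perturbation supported in $B_r(x_0)$ cannot increase $|\{u>0\}|$. So $u$ minimises the quadratic part of $J$ there. It is $C^{1,1/2}$ up to the road, because its trace is. Hence $\Delta w=-u_y$. Smoothness follows by applying the Schauder estimates alternately on the road and in the field. At a zero of $w$ we would have $\Delta w\ge0$, and $u_y>0$ by the Hopf lemma. This is impossible. $\square$

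**Lemma 2.4.** *A sequence of minimisers with a common bound $E$ has a subsequence that converges, locally uniformly in $B_1^+\cup B_1'$, to a minimiser.*

*Proof.* By Proposition 2.2 and (A3), a subsequence $u_k$ converges to some $u$, uniformly and in $H^1$, on each $B_R^+$ with $R<1$. The traces converge in $C^1(B_R')$, and the indicators of the positivity sets converge in $L^1(B_R^+)$.

Let $v=u$ outside $B_r$. Let $\chi$ be a cut-off function equal to $1$ on $B_r$ and supported in $B_R$. Comparing $u_k$ with $v+(1-\chi)(u_k-u)$ gives, in the limit, $J(u)\le J(v)+|B_R\setminus B_r|$. Now let $R\downarrow r$. $\square$

## 3. The blow-up at a zero on the road

The heart of the paper is the following statement.

**Theorem 3.1.** *If $x_0\in B_1'$ and $w(x_0)=0$, then $\sup_{B_r^+(x_0)}u=o(r)$ as $r\to0$.*

We move the origin to $(x_0,0)$. By Proposition 2.2, near the origin,
$$0\le w\le K|x|^2,\qquad |\nabla w|\le K|x|,\qquad|\Delta w|\le K. \tag{3.1}$$

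### 3.1. The slope at the origin

The next lemma carries a lower bound for $u$ from a positive height down to the road.

**Lemma 3.2.** *Let $U$ be a one phase minimiser in $Z=B_\ell'(x_1)\times(0,\tau)$, continuous on $\overline Z$, with $2n\tau^2\le\ell^2$. Let $M>0$ and $a\ge0$. Assume that*
$$y-U\le M\ \text{ in }Z,\qquad y-U\le a-2nM\tau^2/\ell^2\ \text{ on }\{y=\tau\}.$$
*Then $y-U(x_1,y)\le a$ for $0\le y\le\tau$.*

*Proof.* The function $\Psi=y-a-2M\ell^{-2}(|x-x_1|^2-ny^2)$ is harmonic, and $\Psi_y>1$ in $Z$. It is nonpositive on the bottom of $Z$. By the assumptions, it is below $U$ on the side and on the top. Apply Lemma 2.1. $\square$

**Lemma 3.3.** *We have $u=\alpha y+o(|X|)$, where $\alpha=0$ or $\alpha=1$.*

*Proof.* The expansion is obtained as in [11, Chapter 11]. The function $z=u-K(|x|^2-ny^2)$ is Lipschitz, subharmonic, and nonpositive on the road. So $\alpha(r)=\sup_{B_r^+}z/y$ is finite, and it decreases to some $\alpha\ge0$ as $r\downarrow0$.

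Set $U_r(X)=u(rX)/r$. Any limit $U_0$ of a sequence $U_{r_k}$ with $r_k\to0$ satisfies $U_0\le\alpha y$. Suppose that the inequality is strict at a point of $B_1^+$. The functions $\alpha(r_k)y-z(r_kX)/r_k$ are nonnegative and superharmonic in $B_1^+$, and they are bounded below by a positive constant on a fixed ball. So they exceed $cy$ in $B_{1/2}^+$. This gives $\alpha(r_k/2)\le\alpha(r_k)-c$, which is absurd. Thus $U_r\to\alpha y$.

Suppose that $\alpha>1$. For small $r$, Lemma 3.2 applies to $U_r$ at every $x_1\in B_1'$, with
$$\ell=1,\qquad \tau=(2n)^{-1/2},\qquad a=0,\qquad M=(\alpha-1)\tau/2 .$$
So $u\ge y$ near the origin. By Lemma 2.3 we get $w(0)>0$, a contradiction.

Suppose that $0<\alpha<1$. Take $0\le\varphi\in C_c^\infty(B_1)$, not identically zero on the road, and a small $t>0$. Let $L$ be a Lipschitz constant for $u$. The function
$$\max\{U_r-t\varphi,\ U_r(x,0)-Ly,\ 0\}$$
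agrees with $U_r$ on the road and outside $B_1$. By (3.1), the middle term is positive only in a layer of thickness $O(r)$. Letting $r\to0$, we find that the one phase energy of $(\alpha y-t\varphi)^+$ in $B_1^+$ is at least that of $\alpha y$. But the difference of these two energies is
$$t\Big(2\alpha-\frac{\alpha^2+1}{\alpha}\Big)\int\varphi(x,0)\,dx+O(t^2)<0 .$$
This is a contradiction. $\square$

It remains to exclude $\alpha=1$.

### 3.2. The linearised problem

Given positive sequences $r_k\to0$ and $\varepsilon_k\to0$, set
$$u_k(X)=\frac{u(r_kX)}{r_k},\qquad G_k=\frac{y-u_k}{\varepsilon_k},\qquad W_k(x)=\frac{w(r_kx)}{r_k^2},\qquad\kappa_k=\frac{r_k}{\varepsilon_k^2}.$$
In this subsection we assume that
$$\kappa_k\to\kappa\in[0,\infty),\qquad \limsup_{k\to\infty}\ \sup_{B_R^+}|G_k|<\infty\ \text{ for every }R. \tag{3.2}$$
Then $u_k>0$ in $B_R\cap\{y>C_R\varepsilon_k\}$. Along a subsequence, $G_k$ converges in $C^\infty_{loc}(\{y>0\})$ to a harmonic function $G$. By (3.1), we may also assume that $W_k\to W\ge0$ in $C^1_{loc}(\mathbb R^n)$.

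Writing $g$ for the trace of $G$, define
$$\mathcal F_\kappa(G,W;R)=\int_{B_R^+}|\nabla G|^2+\kappa\int_{B_R'}\big(|\nabla W|^2-2W+4W\,\mathbf 1_{\{g>0\}}\big).$$
One should think of $g$ as the height of the second sheet. The last term is the energy of the film underneath it.

**Proposition 3.4.** *Under (3.2), the following statements hold.*

*(i) $G\in H^1(B_R^+)$ for every $R$, with a bound that depends only on $R$ and on $\limsup_k\sup_{B_{2R}^+}|G_k|$. Moreover $g\ge0$.*

*(ii) Let $\tilde G$ be locally bounded and locally $H^1$ up to the road, with trace $\tilde g\ge0$. Let $\tilde W\ge0$ be locally Lipschitz. If $(\tilde G,\tilde W)=(G,W)$ outside $B_R$, then*
$$\mathcal F_\kappa(G,W;R)\le\mathcal F_\kappa(\tilde G,\tilde W;R).$$

*(iii) If $G\equiv0$, then $G_k\to0$ uniformly in $B_1^+$.*

*(iv) If $G\le-cy$ near a point $(x_1,0)$, with $c>0$, then $x_1\ne0$ and $\Delta W=-1$ near $x_1$.*

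*Proof.* For $v\ge0$ we have, almost everywhere,
$$|\nabla v|^2+\mathbf 1_{\{v>0\}}=|\nabla(v-y)|^2\,\mathbf 1_{\{v>0\}}+2v_y .$$
Accordingly, we introduce the excess
$$\mathcal E_k(v;Z)=\varepsilon_k^{-2}\int_{Z\cap\{v>0\}}|\nabla(v-y)|^2.$$
If $v\ge0$ has trace $r_kV$ and equals $u_k$ outside $B_t$, the minimality of $u$ reads
$$\mathcal E_k(u_k;B_t^+)+\kappa_k\int_{B_t'}(|\nabla W_k|^2-2W_k)\le\mathcal E_k(v;B_t^+)+\kappa_k\int_{B_t'}(|\nabla V|^2-2V). \tag{3.3}$$

**Step 1: gluing.** Let $s<t$ and $\mathcal A=B_t^+\setminus B_s$. Let $\tilde u\ge0$ satisfy $|\tilde u-u_k|\le M\varepsilon_k$ in $B_t^+$, and have the same trace as $u_k$ on $B_t'\setminus B_s'$. In $B_t^+$, set
$$\phi=M\,\frac{t+s-2|X|}{t-s},\qquad v=\max\{u_k-\varepsilon_k\phi^+,\ \tilde u-\varepsilon_k\phi^-\}.$$
Then $v\ge0$, $v=\tilde u$ in $B_s^+$ and on $B_t'$, and $v=u_k$ on $\partial^+B_t$. We extend $v$ by $u_k$ outside $B_t$. Where $|u_k-\tilde u|\le\varepsilon_k|\phi|$, the function $v$ equals $u_k$ or $\tilde u$. Consequently,
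$$\mathcal E_k(v;\mathcal A)\le2\mathcal E_k(u_k;\mathcal A)+2\mathcal E_k(\tilde u;\mathcal A)+\frac{8M^2}{(t-s)^2}\,\big|\mathcal A\cap\{|u_k-\tilde u|>\varepsilon_k|\phi|\}\big|. \tag{3.4}$$

**Step 2: proof of (i).** Take $\tilde u=y+r_kW_k$. It has the same trace as $u_k$, and its excess tends to $0$. Set $\psi(s)=\mathcal E_k(u_k;B_s^+)$. For large $k$ and $R\le s<t\le2R$, (3.3) and (3.4) give
$$\psi(s)\le2\big(\psi(t)-\psi(s)\big)+\frac{C}{(t-s)^2},\qquad\text{hence}\qquad\psi(s)\le\frac23\psi(t)+\frac C{(t-s)^2}.$$
The usual hole-filling iteration yields $\psi(R)\le C$. This implies the $H^1$ bound for $G$.

Next, $-G_k$ is subharmonic and locally bounded, and it equals $\kappa_k\varepsilon_kW_k$ on the road. By the maximum principle,
$$-G_k\le C_R(\varepsilon_k+y)\quad\text{in }B_R^+. \tag{3.5}$$
Hence $g\ge0$.

**Step 3: a lower bound for the excess.** We claim that
$$\liminf_{k\to\infty}\mathcal E_k(u_k;B_t^+)\ge\int_{B_t^+}|\nabla G|^2+4\kappa\int_{B_t'}W\,\mathbf 1_{\{g>0\}}. \tag{3.6}$$
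Fix $\tau>0$. The contribution of $\{y>\tau\}$ converges to the integral of $|\nabla G|^2$ over that part of $B_t^+$. For the remaining part, set
$$I_k(x)=\varepsilon_k^{-2}\int_0^\tau(\partial_yu_k-1)^2\,\mathbf 1_{\{u_k>0\}}\,dy .$$
If $u_k(x,\cdot)$ has a zero in $[0,\tau]$, we integrate the inequality $(p-1)^2\ge-4p$, with $p=\partial_yu_k$, up to the first zero. This gives $I_k(x)\ge4\kappa_kW_k(x)$. If there is no zero, the Cauchy–Schwarz inequality gives $I_k(x)\ge(G_k(x,\tau)-G_k(x,0))^2/\tau$. Since $G_k(x,0)\to0$, we obtain
$$\liminf_{k\to\infty}I_k(x)\ge\min\big\{4\kappa W(x),\ G(x,\tau)^2/\tau\big\}.$$
As $\tau\to0$, the right-hand side tends to $4\kappa W(x)$ for a.e. $x$ in $\{g>0\}$. Two applications of Fatou's lemma, on balls $B'_{t'}$ with $t'<t$, give (3.6).

**Step 4: proof of (ii).** Let $\chi(x)$ be a cut-off function equal to $1$ on $B_R'$ and supported in $B_{R+1}'$. Set
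$$\tilde W_k=\chi\tilde W+(1-\chi)W_k,\qquad\tilde u_k=\max\{y+r_k\tilde W_k-\varepsilon_k\tilde G,\ \ r_k\tilde W_k-y,\ \ 0\}.$$
Then $\tilde W_k\to\tilde W$ locally in the Lipschitz norm, and $|\tilde u_k-u_k|\le M\varepsilon_k$ on bounded sets. Because $\tilde g\ge0$, the trace of $\tilde u_k$ is $r_k\tilde W_k$.

Where it is positive, $\tilde u_k$ equals the first of the three functions, except on the set
$$\Sigma_k=\{y<r_k\tilde W_k,\ \ 2y<\varepsilon_k\tilde G\}.$$
On $\Sigma_k$ we have $|\nabla(\tilde u_k-y)|^2=4+O(r_k^2)$. Each vertical section of $\Sigma_k$ has length at most $r_k\tilde W_k(x)$.

For a.e. $x$ with $\tilde g(x)=0$ there is a better bound. Indeed, a point $(x,y)\in\Sigma_k$ then satisfies
$$4y^2<\varepsilon_k^2\,\tilde G(x,y)^2\le\varepsilon_k^2\,y\int_0^{Cr_k}\tilde G_y(x,\zeta)^2\,d\zeta .$$
So the part of $\Sigma_k$ lying above $\{\tilde g=0\}$ has measure $o(\varepsilon_k^2)$ in bounded sets. Therefore, if $Z$ is a half-ball or a half-annulus centred at $0$, and $Z'$ is its flat side,
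$$\limsup_{k\to\infty}\mathcal E_k(\tilde u_k;Z)\le\int_Z|\nabla\tilde G|^2+4\kappa\int_{Z'}\tilde W\,\mathbf 1_{\{\tilde g>0\}}. \tag{3.7}$$

By Step 2, we may assume that the measures $\mathcal E_k(u_k;\cdot)$ converge weakly on the closed half-space. Choose $s>R+1$ such that the limit gives no mass to $\partial B_s$. For $t>s$, glue $\tilde u_k$ to $u_k$ as in Step 1.

In $\mathcal A$ we have $(u_k-\tilde u_k)/\varepsilon_k\to0$ pointwise, and $\phi\ne0$ a.e. So the last term of (3.4) tends to $0$. The upper limits of the other two terms tend to $0$ as $t\downarrow s$. We insert (3.4), (3.6) and (3.7) in (3.3), let $k\to\infty$, and then let $t\downarrow s$. The result is $\mathcal F_\kappa(G,W;s)\le\mathcal F_\kappa(\tilde G,\tilde W;s)$, which proves (ii).

**Step 5: proof of (iii).** Fix a small $\tau>0$. In $B_1\cap\{y\ge\tau\}$ the convergence is uniform. For $y\le\tau$, (3.5) gives $G_k\ge-C(\varepsilon_k+\tau)$. For large $k$, Lemma 3.2 applies to $u_k$ with $\ell=1$, $M=C\varepsilon_k$ and $a=4nM\tau^2$. It gives $G_k\le4nC\tau^2$ for $y\le\tau$. As $\tau$ is arbitrary, (iii) follows.

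**Step 6: proof of (iv).** Let $G\le-cy$ in $B_{3\ell}'(x_1)\times(0,\ell)$. Apply Lemma 3.2 to $u_k$ with $M=C\varepsilon_k$, $a=0$, and $\tau$ so small that $2nC\tau^2/\ell^2\le c\tau/2$. For large $k$ we get $u_k\ge y$ in $B'_\ell(x_1)\times(0,\tau)$.

By Lemma 2.3, $W_k>0$ and $\Delta W_k=-\partial_yu_k(\cdot,0)$ in $B_\ell'(x_1)$. In particular $x_1\ne0$. In the cylinder, $u_k-y$ is harmonic and tends to $0$ uniformly. Its trace $r_kW_k$ tends to $0$ in $C^{1,1/2}$. Hence $\partial_yu_k(\cdot,0)\to1$ near $x_1$, and $\Delta W=-1$ there. $\square$

### 3.3. A rigidity result

After even reflection, a function $G$ as below produces three functions on the sphere with disjoint supports. The proposition is thus a symmetric case of the uniqueness of the minimal three-partition of the sphere. That result is due to Helffer, Hoffmann-Ostenhof and Terracini [19] on $\mathbb S^2$, and to Ognibene and Velichkov [12] in general, following Soave and Terracini [22]. The symmetry allows a short direct proof.

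**Proposition 3.5.** *Let $G$ be harmonic in $\{y>0\}$ and homogeneous of degree $3/2$. Assume that $G\in H^1\cap L^\infty(B_1^+)$, that its trace $g$ is nonnegative, and that*
$$\int_{B_1^+}|\nabla G^\pm|^2=\frac32\int_{\partial^+B_1}(G^\pm)^2. \tag{3.8}$$
*Then $g=0$ a.e. in a half-space of $\mathbb R^n$.*

*Proof.* We may assume that $G^+\not\equiv0$. Then $G^-\not\equiv0$ too. Otherwise $G$ would be positive and harmonic, so $G(0,y)\ge cy$ for small $y$, against its homogeneity.

For $\theta\in[0,1]$, set $G_\theta=(1-\theta)G^+-\theta G^-$. Let $S_\theta$ be the Signorini solution equal to $G_\theta$ on $\partial^+B_1$. By the comparison principle and (S1), the numbers $S_\theta(0)$ and $\partial_yS_\theta(0)$ depend continuously on $\theta$. So the sets
$$\{\theta:\ S_\theta(0)>0\}\qquad\text{and}\qquad\{\theta:\ \partial_yS_\theta(0)<0\}$$
are open in $[0,1]$. They are disjoint by (S1).

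The first set contains $0$, because $S_0$ is the positive harmonic function with a Neumann condition on the road. The second contains $1$, because $S_1$ is negative in $B_1^+$ and vanishes on the road. By connectedness, some $\theta\in(0,1)$ lies in neither set.

For this $\theta$, (2.1) and (3.8) give
$$\int_{B_1^+}|\nabla S_\theta|^2\ge\frac32\int_{\partial^+B_1}G_\theta^2=\int_{B_1^+}|\nabla G_\theta|^2 .$$
Since $G_\theta$ is a competitor for $S_\theta$, uniqueness yields $G_\theta=S_\theta$. By (S3), the trace $(1-\theta)g$ of this function vanishes on a half-space. $\square$

### 3.4. Proof of Theorem 3.1

Assume that $\alpha=1$. We will find a limit $W\ge0$ such that
$$\Delta W\le-1\quad\text{in a half-space }\{x\cdot e<0\}. \tag{3.9}$$
This is impossible. Indeed, comparison in the ball $B_L'(-Le)$ gives $W(x)\ge(L^2-|x+Le|^2)/2n$. So $W(-e)\ge(2L-1)/2n$ for every $L>1$.

Set $\delta(r)=\sup_{B_r^+}|u-y|$, for $r$ in a small interval $(0,r_0]$. This function is continuous, and $\delta(r)=o(r)$. We distinguish two cases.

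**Case 1: $\delta(r)/r^{3/2}$ is bounded.** For any $r_k\to0$, condition (3.2) holds with $\varepsilon_k=\sqrt{r_k}$ and $\kappa=1$. Let $\mathcal L$ be the set of all the limits $(G,W)$ obtained in this way. It is nonempty, and compact for the convergence of Section 3.2. It is also invariant under the scalings
$$(G,W)\mapsto\big(R^{-3/2}G(R\,\cdot),\ R^{-2}W(R\,\cdot)\big). \tag{3.10}$$

Take $(G,W)\in\mathcal L$. Following Weiss [24], set
$$\Phi(R)=R^{-n-2}\mathcal F_1(G,W;R)-R^{-n-3}\Big(\frac32\int_{\partial^+B_R}G^2+2\int_{\partial B_R'}W^2\Big).$$
This function is locally absolutely continuous. It is bounded, by (3.1), Proposition 3.4(i) and the invariance of $\mathcal L$.

Let $\tilde G$ and $\tilde W$ be the extensions to $B_R$, homogeneous of degrees $3/2$ and $2$, of the values of $G$ and $W$ on $\partial B_R$. For a.e. $R$ they are admissible in Proposition 3.4(ii), and a computation in polar coordinates gives
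$$
\begin{aligned}
\Phi'(R)={}&(n+2)R^{-n-3}\big(\mathcal F_1(\tilde G,\tilde W;R)-\mathcal F_1(G,W;R)\big)\\
&+R^{-n-4}\Big(\int_{\partial^+B_R}\big(X\cdot\nabla G-\tfrac32G\big)^2+\int_{\partial B_R'}(x\cdot\nabla W-2W)^2\Big).
\end{aligned}
$$
The first term is nonnegative. Hence
$$\int_{\{y>0\}}|X|^{-n-4}\big(X\cdot\nabla G-\tfrac32G\big)^2\,dX<\infty .$$
This integral is invariant under (3.10). Letting $R\to\infty$ in (3.10) along a sequence, we obtain an element of $\mathcal L$ whose first component is homogeneous of degree $3/2$. We denote it again by $(G,W)$.

Let $\varphi$ be Lipschitz with compact support. For small $|t|$, replacing $G$ by $G+t\varphi G^\pm$ keeps the trace nonnegative and does not change $\{g>0\}$. By minimality, $\int\nabla G\cdot\nabla(\varphi G^\pm)=0$. Let $\varphi$ be radial and tend to $\mathbf 1_{B_1}$. By homogeneity, we obtain (3.8).

By Proposition 3.5, $g$ vanishes on a half-space $\{x\cdot e<0\}$. Finally, replace $W$ by $W+t\varphi$, where $t>0$ and $\varphi\ge0$ is supported in this half-space. Minimality gives (3.9).

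**Case 2: $\delta(s_k)/s_k^{3/2}\to\infty$ for some sequence $s_k$.** We select the scales by the classical device of Pólya peaks. Let $\omega(t)=\max\{t,t^{3/2}\}$, so that $\omega(tt')\le\omega(t)\omega(t')$. Since $\delta(r)=o(r)$, the function $\delta(r)/\omega(r/s_k)$ attains its maximum over $(0,r_0]$ at some $r_k$. Then
$$\delta(tr_k)\le\omega(t)\,\delta(r_k)\ \text{ for }tr_k\le r_0,\qquad\frac{\delta(r_k)}{r_k^{3/2}}\ge\frac{\delta(s_k)}{s_k^{3/2}}\to\infty .$$
In particular $r_k\to0$. Take $\varepsilon_k=\delta(r_k)/r_k\to0$. Then (3.2) holds with $\kappa=0$, and
$$|G_k(X)|\le\omega(|X|),\qquad\sup_{B_1^+}|G_k|=1.$$

By Proposition 3.4(ii) and (iii), $G$ is a nonzero Signorini solution in every half-ball $B_R^+$. It satisfies $|G|\le\omega(|X|)$, so $G(0)=0$. If $G_y(0)<0$, then (S1) gives $G\le-cy$ near the origin, which Proposition 3.4(iv) forbids. So $G_y(0)=0$, and $N\ge3/2$ by (2.1). On the other hand, the growth of $G$ at infinity and (S2) give $N\le3/2$.

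Thus $G=c\operatorname{Re}(x\cdot e+iy)^{3/2}$ with $c>0$. On the part $\{x\cdot e<0\}$ of the road we have $G=0$ and $G_y<0$. Proposition 3.4(iv) now gives (3.9). $\square$

## 4. The free boundary near the road

### 4.1. The film

We first turn Theorem 3.1 into a uniform statement.

**Lemma 4.1.** *There are universal constants $\eta_0,C>0$ such that the following holds. Let $\eta\le\eta_0$, $x_0\in B_{1/2}'$ and $w(x_0)\le\eta^2$. Then every point of $B'_{4\eta}(x_0)\times[0,4\eta)$ at which $u>0$ satisfies $y\le Cw(x)$.*

*Proof.* Fix a small $\theta>0$. We claim that there is $r_1=r_1(\theta,n,E)>0$ such that, if $w(x_0)\le r_1^2$, then
$$u\le\theta r\ \text{ in }B_r^+(x_0),\quad\text{for some }r\in[r_1,\theta].$$
Otherwise, Lemma 2.4 produces a minimiser, and a zero $x_\infty$ of its trace, such that $\sup_{B_r^+(x_\infty)}u\ge\theta r$ for all $r\le\theta$. This contradicts Theorem 3.1.

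For such an $r$, Proposition 2.2 shows that $w(x_0+r\,\cdot)/r$ has $C^{1,1/2}$ norm at most $Cr\le C\theta$ on $B_1'$. So the harmonic replacement $H\ge u$ of $u$ in $B_r^+(x_0)$ satisfies $|\nabla H|\le C\theta$ in $B_{r/2}^+(x_0)$.

If $X=(x,y)\in B_{r/4}^+(x_0)$ and $u(X)>0$, then (A2) gives
$$cy\le\sup_{B_{y/2}(X)}H\le w(x)+C\theta y .$$
It suffices to take $\theta$ universally small and $\eta_0=r_1/32$. $\square$

In the rest of this section, $x_0$ is as in Lemma 4.1, and
$$P=B_{2\eta}'(x_0)\cap\{w>0\},\qquad\rho=\sqrt w .$$
By Proposition 2.2, $\rho$ has a universal Lipschitz constant. In particular $\rho\le C\eta\le1$ on $P$, for small $\eta$.

**Lemma 4.2.** *If $\eta$ is universally small, there is an analytic function $h>0$ on $P$ such that*
$$\{u>0\}\cap\big(B_{2\eta}'(x_0)\times[0,\eta)\big)=\{x\in P,\ 0\le y<h(x)\}.$$
*The function $u$ is smooth on $\{x\in P,\ 0\le y\le h(x)\}$, and there*
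$$|h-w|\le C\rho^3,\qquad|\nabla_xu|+|u_y+1|\le C\rho,\qquad|\nabla^ku|\le C_k\,\rho^{3-2k}\quad(k\ge2). \tag{4.1}$$

*Proof.* By Lemma 4.1, $u$ vanishes above the zeros of $w$. Fix $x_1\in P$, write $\rho=\rho(x_1)$, and set
$$U(X)=\rho^{-2}u\big((x_1,0)+\rho^2X\big).$$
For $|x|\le c/\rho$ we have $|U(x,0)-1|\le C\rho|x|$. By Lemma 4.1 and the gradient bound, there is a universal $T\ge3$ such that, for these $x$ and for $y<4\eta/\rho^2$,
$$U\le T,\qquad\text{and}\qquad U=0\ \text{ if }y\ge T-1 .$$

Let $\beta$ be a large universal multiple of $\rho$, and let $Z=\{\beta|x|^2<3T,\ 0<y<T\}$. For small $\eta$, the above bounds hold in $\overline Z$, and $|U(x,0)-1|\le\beta(1+|x|^2)$ on its bottom. Set
$$\Psi_\pm=1-y\pm\beta q,\qquad q=2+|x|^2+Ly-(n+1)y^2,\qquad L=2(n+1)T+12T+1.$$
In $Z$ we have $\Delta q=-2$ and $12T+1\le q_y\le L$.

The function $\Psi_-$ is subharmonic, $\partial_y\Psi_-<-1$, and $\Psi_-\le U$ on $\partial Z$. So $\Psi_-\le U$ in $Z$, by Lemma 2.1.

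The function $\Psi_+$ is strictly superharmonic, and it exceeds $U$ on the bottom and on the side of $Z$. As soon as $\beta L\le1$, it satisfies
$$|\nabla\Psi_+|^2\le1-\beta q_y+12T\beta<1 .$$
A positive maximum of $U-\Psi_+$ over $\overline Z\cap\overline{\{U>0\}}$ could therefore only be attained at a free boundary point inside $Z$. This is excluded by (A4). Hence $U\le(\Psi_+)^+$.

We have shown that
$$(1-y-C\rho)^+\le U\le(1-y+C\rho)^+\qquad\text{for }|x|\le2,\ 0\le y\le T.$$
Set $z=U-1+y$. By (A5), the free boundary is an analytic graph in the ball of radius $3/4$ centred at $(0,1)$. In that ball, below the graph, $\|z\|_{C^k}\le C_k\rho$.

In $B_{1/2}^+$, the function $z$ is harmonic and $|z|\le C\rho$. By Lemma 2.3, it satisfies $\Delta_xz=\rho^2(1-z_y)$ on the road, and the right-hand side is $O(\rho^2)$. Applying the elliptic estimates alternately on the road and in the field gives $\|z\|_{C^k(B_{1/3}^+)}\le C_k\rho$.

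These two regions cover the vertical segment from the origin to the free boundary. Scaling back proves the lemma. $\square$

### 4.2. Bounds on the derivatives

The bounds (4.1) do not even control $\nabla^2u$. The next proposition improves them: the function $u$ is as regular as its trace.

**Proposition 4.3.** *Let $\mu=m+\gamma\ge2$, where $m$ is an integer and $0<\gamma\le1$. Let $O\subset B'_{2\eta}(x_0)$ be open. Assume that the derivatives of $w$ up to order $m$ are bounded in $O\cap P$, and that*
$$|\nabla^mw(x)-\nabla^mw(x')|\le C\rho(x)^\gamma\qquad\text{for }x,x'\in O\cap P,\ \ |x-x'|\le\rho(x). \tag{4.2}$$
*Then, for each $k\ge2$ and each compact set $K\subset O$,*
$$|\nabla^ku(x,y)|\le C_{k,K}\big(1+\rho(x)^{\mu-k}\big)\qquad\text{for }x\in K\cap P,\ \ 0\le y\le h(x).$$

*Proof.* We write $\lesssim$ for an inequality that holds up to a constant, uniformly for $x\in K\cap P$, for every compact $K\subset O$. Given $K$, there is $c>0$ such that the balls $B'_{c\rho(x)}(x)$, $x\in K\cap P$, lie in $P$ and in a fixed compact subset of $O$. We take $c$ so small that $\rho$ varies by a factor at most $11/10$ on each of these balls.

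For $\sigma\ge3$, set
$$A_k=1+\rho^{\mu-k}+\rho^{\sigma-2k},\qquad A_k'=1+\rho^{\mu-k}+\rho^{\sigma+1-2k}.$$
We assume that $|\nabla^ku|\lesssim A_k$ for all $k\ge2$, and we prove that $|\nabla^ku|\lesssim A_k'$ for all $k\ge2$. This suffices. Indeed, the assumption holds for $\sigma=3$ by (4.1), and for a given $k$ we reach $\sigma\ge2k$ in finitely many steps.

We will use the elementary inequalities
$$\rho A_k\le A_k',\qquad\rho^3A_{k+1}\le A_k',\qquad\rho^2A'_{k+1}\le A_k', \tag{4.3}$$
and
$$A_{i+1}A_{j+1}\le C(1+\rho A_{i+j+1})\qquad(i,j\ge1). \tag{4.4}$$
To check (4.4), expand the product. Because $\mu\ge2$ and $\sigma\ge3$, each term other than $1$ is at most $\rho^{\mu-i-j}$ or at most $\rho^{\sigma-1-2i-2j}$.

**Step 1: on the road.** We claim that $|\nabla^kw|\lesssim A_k'$ for $k\ge2$. For $k\le m$ this holds by assumption. For $k>m$ we use the interior gradient estimate, in $B'_{c\rho(x)}(x)$, for the equation
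$$\Delta(\nabla^{k-1}w)=-\nabla_x^{k-1}u_y .$$
When $k=m+1$, it gives $|\nabla^kw|\lesssim\rho^{\gamma-1}+\rho A_k\lesssim A_k'$, by (4.2). When $k\ge m+2$ we have $1\le\rho^{\mu-k+1}$, so by induction
$$|\nabla^kw|\lesssim\rho^{-1}A'_{k-1}+\rho A_k\lesssim A_k'.$$

**Step 2: on the free boundary.** The vector fields $T_i=\partial_{x_i}-(u_{x_i}/u_y)\partial_y$ are tangent to $\Gamma$. Hence $T_{i_1}\cdots T_{i_k}|\nabla u|^2=0$ on $\Gamma$, for $k\ge1$.

Expand this expression. By (4.1), the terms that contain derivatives of order $k+1$ add up to
$$-2\,\partial_{x_{i_1}}\cdots\partial_{x_{i_k}}u_y+O\big(\rho|\nabla^{k+1}u|\big).$$
Every other term is bounded by a product $C\prod_l|\nabla^{j_l+1}u|$ with at least two factors, where $j_l\ge1$ and $\sum_lj_l=k$. Repeated use of (4.4) gives
$$|\nabla_x^ku_y|\lesssim1+\rho A_{k+1}\quad\text{on }\Gamma,\qquad k\ge1. \tag{4.5}$$

**Step 3: horizontal derivatives.** Let $V$ be a component of $\nabla_x^ku$, with $k\ge2$. Fix $x_1\in K\cap P$, and evaluate $\rho$, $A_{k+1}$ and $A_k'$ at $x_1$. The function $V$ is harmonic in the region
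$$\{|x-x_1|<c\rho,\ 0<y<h(x)\},$$
in which $h\le2\rho^2$. Consider the harmonic function
$$\Lambda=C\Big[A_k'+(1+\rho A_{k+1})\,y+\cos\Big(1-\frac y{4\rho^2}\Big)\sum_{i=1}^n\cosh\frac{(x-x_1)_i}{4\rho^2}\Big].$$
In the region, the cosine is at least $\cos1$ and increases with $y$. If $C$ is large, independently of $x_1$, then:

- $\Lambda\ge|V|$ on the road, by Step 1;
- $\Lambda_y>|V_y|$ on $\Gamma$, by (4.5);
- $\Lambda\ge|V|$ on the side, because there the last term is exponentially large in $1/\rho$, while $|V|\le C_k\rho^{3-2k}$.

The second property prevents $\pm V-\Lambda$ from attaining its maximum on $\Gamma$. So $|V|\le\Lambda$ throughout the region. At $x=x_1$, (4.3) now yields
$$|\nabla_x^ku|\lesssim A_k'\qquad(k\ge2).$$

**Step 4: the other derivatives.** The $y$-derivative of $\nabla_x^{k-1}u_y$ is $-\nabla_x^{k-1}\Delta_xu$. We integrate it downwards from $\Gamma$. By (4.5), Step 3 and (4.3),
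$$|\nabla_x^{k-1}u_y|\lesssim1+\rho A_k+\rho^2A'_{k+1}\lesssim A_k'.$$
Since $u_{yy}=-\Delta_xu$, every derivative of order $k$ is a linear combination of those already estimated. $\square$

**Proof of Theorem 1.1.** Because $|\nabla w|\le C\rho$, Proposition 4.3 applies with $m=\gamma=1$ and $O=B'_{2\eta}(x_0)$, and all its constants are universal. So $|\nabla^2u|\le C$ in $Q\cap\{u>0\}$.

On $\Gamma$ we have $\nabla h=-\nabla_xu/u_y$. Hence $|\nabla h|\le C\rho$ and $|\nabla^2h|\le C$ in $P\cap B'_\eta(x_0)$. On $\Gamma$ we also have
$$u_y=-\sqrt{1-|\nabla_xu|^2}=-1+O(w).$$
As $u_{yy}$ is bounded, $u_y=-1+O(w)$ in the whole film. Integrating in $y$ gives $|h-w|\le Cw^2$.

Set $f=-u_y(\cdot,0)$ on $P$. Then $|f-1|\le Cw$ and $|\nabla f|\le C$ in $P\cap B'_\eta(x_0)$. On $\{w=0\}$, set $h=0$ and $f=1$. Then $h$ is $C^1$. The functions $f$, $\nabla w$ and $\nabla h$ are continuous in $B'_\eta(x_0)$, constant outside $P$, and have bounded gradients in $P$. So they are Lipschitz.

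Finally, $w\in W^{2,2}_{loc}$, so $\Delta w=0$ a.e. on $\{w=0\}$. Together with Lemma 2.3, this proves (1.2). $\square$

**Proof of Corollary 1.2.** Let $u(x,y)=0$, with $x\in B'_{1/2}$ and $y<\eta_1$. If $\eta_1<\eta$ is universally small, then $w(x)\le Cy\le\eta^2$. By Theorem 1.1, near this point $\{u=0\}$ is the region $\{y\ge h\}$. The function $h$ is $C^{1,1}$, analytic where positive, and satisfies $|\nabla h|\le C\sqrt h$. All the assertions follow. $\square$

## 5. The contact set

We need two results from the theory of the obstacle problem. The first is Caffarelli's alternative [5, 6]. For a Hölder continuous right-hand side, see [18].

- **(O1)** Let $w\ge0$ solve $\Delta w=f\mathbf 1_{\{w>0\}}$, where $f$ is Lipschitz, positive, and equal to $1$ on $\partial\{w>0\}$. At each $x_0\in\partial\{w>0\}$, the functions $r^{-2}w(x_0+rx)$ converge as $r\to0$. The limit is either $\frac12((x\cdot e)^+)^2$ with $|e|=1$, or $\frac12Ax\cdot x$ with $A\ge0$ and $\operatorname{tr}A=1$. Near a point of the first kind, all free boundary points are of that kind, and $\{w>0\}$ is a $C^{1,\gamma}$ domain for some $\gamma\in(0,1)$. The points of the second kind with $\dim\ker A=j$ are covered by countably many $C^1$ manifolds of dimension $j$.

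The second is due to Kinderlehrer and Nirenberg [20].

- **(O2)** Let $w$ be $C^2$ up to a $C^1$ portion of the boundary of a domain, with $w=|\nabla w|=0$ on that portion. If $\Delta w=f>0$, and $f\in C^{j,\gamma}$ with $j\ge1$ and $0<\gamma<1$, then that portion is of class $C^{j+1,\gamma}$.

**Proof of Theorem 1.3.** The radius $1/2$ in Theorem 1.1 can be replaced by any $R<1$, with constants that depend on $R$. So (1.2) holds near each $x_0\in\Gamma'$, and (O1) applies. Since $h=w+O(w^2)$, we obtain the dichotomy and statement (ii).

Let $x_0$ be of the first kind. All that follows is local near $x_0$. The derivatives $w_{x_i}$ vanish on the $C^{1,\gamma}$ hypersurface $\Gamma'$, and in $P$ they solve
$$\Delta w_{x_i}=f_{x_i}. \tag{5.1}$$
The right-hand side is bounded, so $w\in C^{2,\gamma}(\overline P)$. On $\Gamma'$ we have $\nabla^2w=\nu\otimes\nu$, where $\nu$ is the unit normal. Hence $\rho$ is comparable to the distance $d$ to $\Gamma'$.

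Assume that $w\in C^{m,\gamma}(\overline P)$ for some $m\ge2$. Then Proposition 4.3 applies with $\mu=m+\gamma$. Since $f=-u_y(\cdot,0)$, it gives
$$|\nabla^jf|\le C\quad(j\le m-1),\qquad|\nabla^mf|\le Cd^{\,\gamma-1}.$$
In a Lipschitz domain, these bounds imply that $f\in C^{m-1,\gamma}(\overline P)$, and the restriction of $f$ to $\overline P$ has an extension of the same class across $\Gamma'$. By (O2), $\Gamma'$ is of class $C^{m,\gamma}$; when $n=1$ there is nothing to prove here. The Schauder estimates for (5.1) now give $w\in C^{m+1,\gamma}(\overline P)$.

By induction, $\Gamma'$ is $C^\infty$ and $w\in C^\infty(\overline P)$. Proposition 4.3 then applies with arbitrarily large $\mu$, so every derivative of $u$ is bounded in the film. The relation $\nabla h=-(\nabla_xu/u_y)(x,h(x))$ shows that the same is true of $h$ in $P$. Finally, Taylor's formula gives $w=d^2/2+O(d^3)$, and we have $h=w+O(d^4)$. This proves (i). $\square$
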